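\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spear}{Spear}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Complexifications and the alternative Daugavet property]
{Complexifications and the alternative Daugavet property}
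\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the isomorphic content of having many spear vectors in
a complex reflexive Banach space. Such a space has an equivalent
norm with a non-compact set of spear vectors if and only if it
contains the complexification of an infinite-dimensional real space.
It can be renormed to be the domain of a non-compact operator with
the alternative Daugavet property if and only if its dual contains
such a complexification. Consequently, an infinite-dimensional
complex reflexive space with numerical index~$1$ contains a
complexification, and so does its dual. Whether such a space exists
is not decided here.
\end{abstract}

\maketitle

\section{Introduction}

This paper looks for the complex counterpart of the isomorphic
restrictions which numerical index~$1$ imposes on real Banach spaces.
We begin with the definitions.

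Scalars are complex unless we say otherwise, and $\T$ is the unit
circle. We write $B_Z$, $S_Z$ and $Z^*$ for the unit ball, the unit
sphere and the dual of a Banach space $Z$. A vector $a\in S_Z$ is a
\emph{spear} if
\[
\max_{\theta\in\T}\|a+\theta z\|=1+\|z\|\qquad(z\in Z),
\]
and $\Spear(Z)$ is the set of all spears. A norm-one operator
$G:X\longrightarrow Y$ is a \emph{spear operator} if it is a spear of
$L(X,Y)$. It has the \emph{alternative Daugavet property} (ADP) if
$\max_{\theta\in\T}\|G+\theta T\|=1+\|T\|$ for every $T$ of rank one.
The space $X$ has \emph{numerical index~$1$} when $\Id_X$ is a spear
operator, and it has the ADP \cite{MO} when $\Id_X$ does. The
monograph \cite{KMMP} is a general reference.

Over the real field these notions are very restrictive. L\'opez,
Mart\'{\i}n and Pay\'a \cite{LMP} proved that a real space with
infinitely many spears contains $c_0$ or $\ell_1$. With the help of
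slicely countably determined sets, Avil\'es, Kadets, Mart\'{\i}n,
Mer\'{\i} and Shepelska showed that the dual of an
infinite-dimensional real space with the ADP contains $\ell_1$
\cite[Corollary~4.9]{AKMMS}. The same holds for the dual of the
domain of a real operator of infinite rank with the ADP
\cite[Theorem~6.1]{KMMP}. These results depend on the fact that a
real spear takes only the values $\pm1$ at the extreme points of the
dual ball. A complex spear takes its values in a circle, and the
argument breaks down. The final chapter of \cite{KMMP} asks whether a
complex space with a non-compact set of spears contains $c_0$ or
$\ell_1$, and whether Theorem~6.1 of that book holds for complex
scalars. It is also asked whether a complex reflexive space with
numerical index~$1$ must be finite-dimensional (see \cite{KMP,LMP}
and, for a recent mention, \cite{PRS}).

We show that the role of $c_0$ and $\ell_1$ is taken over by the
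complexifications. Say that $Z$ \emph{contains a complexification} if
it has a subspace of the form $E\oplus iE$, with $E$ a closed
infinite-dimensional real subspace. Our main result is the following.

\begin{theorem}\label{th:main}
For a weakly sequentially complete complex Banach space $Z$, in
particular for a reflexive one, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Spear(Z)$ is not compact for some equivalent norm on $Z$.
\item[(ii)] $Z$ contains a complexification.
\end{enumerate}
The implication \textup{(ii)}$\Rightarrow$\textup{(i)} holds in every
complex Banach space.
\end{theorem}

Section~\ref{sec:prel} collects the elementary facts we need. In
section~\ref{sec:nec} we prove (i)$\Rightarrow$(ii). The idea is that
the difference of two spears has a real part which is quadratic in
its modulus. Either this real part is negligible on a subspace, which
is then a complexification, or small values are negligible, and then
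$c_0$ appears as in the real case.

Section~\ref{sec:suf} contains the converse. There we bend real
functionals into unimodular ones. The quadratic error is controlled
by a Ramsey argument going back to Elton \cite{El1}.

In section~\ref{sec:appl} we characterize the reflexive domains of
non-compact operators with the ADP. We also obtain restrictions on
complex spaces with the ADP which are reflexive or have a separable
bidual. For instance, a complex reflexive space which is
hereditarily indecomposable over the reals has no equivalent norm
with numerical index~$1$.

These results fall short of solving the problem on complex reflexive
spaces with numerical index~$1$. They identify exactly what can be
deduced from the existence of many spears, which is the hypothesis
used in the real case. Section~\ref{sec:open} lists what is left.

\section{Spears and complexifications}\label{sec:prel}

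\begin{definition}
A complex Banach space $W$ is a \emph{complexification} if
$W=E\oplus iE$ for some closed real subspace $E$. We say that $Z$
\emph{contains a complexification} if one of its closed
infinite-dimensional subspaces is a complexification.
\end{definition}

This is an isomorphic property. A basic sequence $(h_j)$ spans a
complexification as soon as there is $C$ with
$\|\sum(\re\lambda_j)h_j\|\leq C\|\sum\lambda_jh_j\|$ for all finitely
supported $(\lambda_j)$. In particular, $c_0$ and $\ell_1$ are
complexifications.

A set $N\subseteq B_{Z^*}$ is \emph{norming} if
$\|z\|=\sup_{f\in N}|f(z)|$ for all $z\in Z$. Let $K(Z^*)$ be the
weak$^*$ closure of $\ext(B_{Z^*})$. The next lemma is well known
(see \cite[Chapter~2]{KMMP}).

\begin{lemma}\label{lem:spear}
Let $a\in Z$.
\begin{enumerate}
\item[(a)] If $|f(a)|=1$ for all $f$ in a norming set, then $a$ is a
spear.
\item[(b)] If $a$ is a spear, then $|f(a)|=1$ for all $f\in K(Z^*)$.
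\end{enumerate}
In particular, $\Spear(Z)$ is weakly closed.
\end{lemma}

\begin{proof}
For (a), note that $\|a\|=1$ and that
$\max_\theta|f(a+\theta z)|=1+|f(z)|$ for $f$ in the norming set.
For (b), the set $\{f\in B_{Z^*}:|f(a)|=1\}$ is weak$^*$ compact and
invariant under $\T$. It is norming because $a$ is a spear. By
Milman's theorem it contains $\ext(B_{Z^*})$.
\end{proof}

Given $a\in\Spear(Z)$, put $K_a=\{f\in K(Z^*):f(a)=1\}$. This is a
weak$^*$ compact norming set. So we may regard $Z$ as a subspace of
$C(K_a)$, in which $a$ is the constant function $1$. Real parts,
imaginary parts and moduli of vectors are then taken in $C(K_a)$. If
$a'$ is another spear and $u=a'-a$, then $|1+u|=1$, that is,
\begin{equation}\label{eq:quad}
\re u=-\tfrac12|u|^2.
\end{equation}

We shall use the following theorem of Fonf \cite{Fo} and Elton
\cite{El2} (see also \cite[Chapter~IX]{Di}).

\begin{theorem}[Fonf, Elton]\label{th:FE}
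Let $\sum z_n$ be a divergent series in a real Banach space $Z$. If
$\sum|f(z_n)|<\infty$ for every $f\in\ext(B_{Z^*})$, then $Z$ contains
$c_0$.
\end{theorem}

\section{Spaces without complexifications}\label{sec:nec}

We first show that, in the absence of complexifications, real parts
control the norm up to a finite-dimensional error.

\begin{lemma}\label{lem:fredholm}
Suppose that $Z$ contains no complexification, and let
$a\in\Spear(Z)$. Then there are $C\geq1$ and a finite-rank operator
$P\in L(Z)$ such that, in $C(K_a)$,
\begin{equation}\label{eq:fredholm}
\|z\|\leq C\|\re z\|+\|Pz\|\qquad(z\in Z).
\end{equation}
\end{lemma}

\begin{proof}
We claim that there are a closed subspace $Z_0$ of finite codimension
and $\gamma>0$ with $\|\re z\|\geq\gamma\|z\|$ on $Z_0$. Otherwise,
Mazur's construction of basic sequences yields a normalized basic
sequence $(h_j)$, with basis constant at most $2$, such that
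$\|\re h_j\|\leq2^{-j}/8$. Take finitely supported real sequences
$(c_j)$ and $(d_j)$, and put $u=\sum c_jh_j$ and $v=\sum d_jh_j$. As
$|c_j+id_j|\leq4\|u+iv\|$, we have
\[
\|\re u\|+\|\re v\|\leq\sum_j(|c_j|+|d_j|)\,\|\re h_j\|\leq\|u+iv\|.
\]
Since $\im(u+iv)=\im u+\re v$, it follows that
\[
\|u\|\leq\|\re u\|+\|\im u\|\leq\|\re u\|+\|\re v\|+\|u+iv\|
\leq2\|u+iv\|.
\]
So $(h_j)$ spans a complexification, and this contradiction proves
the claim.

Let $Q$ be a bounded projection with kernel $Z_0$. Then
\[
\|z\|\leq\|z-Qz\|+\|Qz\|\leq
\gamma^{-1}\|\re z\|+(1+\gamma^{-1})\|Qz\|.\qedhere
\]
\end{proof}

The main result of the section holds in arbitrary complex spaces.

\begin{theorem}\label{th:nec}
Let $Z$ be a complex Banach space which contains no complexification.
\begin{enumerate}
\item[(a)] $\Spear(Z)$ is locally compact in the norm topology.
\item[(b)] Every weakly convergent sequence of spears converges in
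norm.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix a spear $a$, take $C$ and $P$ from Lemma~\ref{lem:fredholm},
and put $\rho=1/(2C)$. Let $a+u$ and $a+v$ be spears with
$\|u\|,\|v\|\leq\rho$. By \eqref{eq:quad},
\[
|\re(u-v)|=\tfrac12\bigl||u|^2-|v|^2\bigr|\leq\rho\,|u-v|.
\]
Now \eqref{eq:fredholm} gives $\|u-v\|\leq2\|P(u-v)\|$. Hence the
closed set $\Spear(Z)\cap(a+\rho B_Z)$ is totally bounded.

(b) Suppose that the spears $a_n$ converge to $a$ weakly but not in
norm. Then $a$ is a spear, and we take $C$ and $P$ from
Lemma~\ref{lem:fredholm}. Put $x_n=a_n-a$. Passing to a subsequence,
we may assume that $(x_n)$ is basic and that $\|x_n\|\geq\delta>0$.
As $\|Px_n\|\to0$, we may also assume that $\|Px\|\leq\|x\|/2$ on the
span of the $x_n$. Thus
\begin{equation}\label{eq:below}
\|x\|\leq2C\|\re x\|\qquad\bigl(x\in\operatorname{span}\{x_n\}\bigr).
\end{equation}
We are going to find a copy of $c_0$ in $Z$, which is a contradiction.

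For a finitely supported real sequence $c=(c_n)$ write
\[
N(c)=\max_{f\in K_a}\sum_n|c_n|\,|f(x_n)|.
\]
At a point $f$ where the maximum is attained, one of the sums
$\sum|c_n||\re f(x_n)|$ and $\sum|c_n||\im f(x_n)|$ is at least
$N(c)/2$. So there are signs $\sigma_n=\pm1$ such that
\begin{equation}\label{eq:signs}
\Bigl\|\sum\sigma_nc_nx_n\Bigr\|\geq\tfrac12N(c).
\end{equation}
Combining \eqref{eq:signs}, \eqref{eq:below} and \eqref{eq:quad}, we
obtain
\begin{equation}\label{eq:squares}
N(c)\leq2C\max_{f\in K_a}\sum_n|c_n|\,|f(x_n)|^2.
\end{equation}

Let $\eta=1/(4C)$, and define
\[
\F=\{F\subseteq\N:\text{ some $f\in K_a$ has $|f(x_n)|\geq\eta$ for
all $n\in F$}\},
\]
\[
\|c\|_\F=\sup_{F\in\F}\sum_{n\in F}|c_n|.
\]
We have $|f(x_n)|^2\leq\eta|f(x_n)|$ when $|f(x_n)|<\eta$, and
$|f(x_n)|^2\leq4$ always. So \eqref{eq:squares} gives
$N(c)\leq\frac12N(c)+8C\|c\|_\F$. Therefore
\begin{equation}\label{eq:equiv}
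\eta\|c\|_\F\leq N(c)\leq16C\|c\|_\F.
\end{equation}
In particular, $\|c\|_\F\geq\delta\max|c_n|/(16C)$, and
$\|\cdot\|_\F$ is a norm. Let $S$ be the completion of the real space
of finitely supported sequences under this norm. Its unit vectors
$(s_n)$ form a $1$-unconditional basis.

The members of $\F$ are finite because $(x_n)$ is weakly null, and
$\F$ is closed in $\{0,1\}^\N$ because $K_a$ is compact. So the
functionals $\sum_{n\in F}\pm s_n^*$, with $F\in\F$, form a symmetric
weak$^*$ compact norming subset of $B_{S^*}$. By Milman's theorem it
contains all extreme points of $B_{S^*}$. Applying
Theorem~\ref{th:FE} to $\sum s_n$, we see that $S$ contains $c_0$.
By James' theorem \cite[Theorem~1.c.10]{LT}, the basis $(s_n)$ is not
boundedly complete. Hence there is a block sequence $(u_j)$ of
$(s_n)$ with non-negative coefficients such that
\[
\inf_j\|u_j\|_\F>0\qquad\text{and}\qquad
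\sup_m\|u_1+\dots+u_m\|_\F<\infty.
\]

For each $j$ choose signs as in \eqref{eq:signs} for $c=u_j$, and put
$w_j=\sum_n\sigma_nu_j(n)x_n$. By \eqref{eq:equiv},
$\inf_j\|w_j\|>0$. Moreover, for complex $\lambda_1,\dots,\lambda_m$,
\[
\Bigl\|\sum_{j\leq m}\lambda_jw_j\Bigr\|
\leq N\Bigl(\sum_{j\leq m}|\lambda_j|u_j\Bigr)
\leq16C\,\|u_1+\dots+u_m\|_\F\,\max_j|\lambda_j|.
\]
As $(w_j)$ is a block sequence of a basic sequence, it is equivalent
to the unit vector basis of the complex space $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main},
\textup{(i)}$\Rightarrow$\textup{(ii)}]
Suppose that $Z$ is weakly sequentially complete and contains no
complexification. Then it does not contain $\ell_1$, so it is
reflexive by the Rosenthal--Dor theorem. For any equivalent norm,
$\Spear(Z)$ is therefore weakly compact. It is norm compact by
Theorem~\ref{th:nec}(b).
\end{proof}

\section{Norms with many spears}\label{sec:suf}

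The following truncation lemma is a known tool from the theory of
partial unconditionality. It originates in \cite{El1}, and
\cite{AMT,DOSZ} contain closely related statements. We include a
proof of the version we need.

\begin{lemma}\label{lem:trunc}
Let $(e_n)$ be a normalized weakly null sequence in a real Banach
space $E$, let $\delta>0$, and let $N\subseteq\N$ be infinite. For
finite $F\subseteq\N$ put
\[
K_F=\{y\in B_{E^*}:y(e_n)\geq\delta\text{ for all }n\in F\}.
\]
There is an infinite $M\subseteq N$ with the following property. If
$F\subseteq M$ is finite and $K_F\neq\emptyset$, then some $y\in K_F$
satisfies $\sum_{n\in M\setminus F}|y(e_n)|\leq1$.
\end{lemma}

\begin{proof}
We begin with a claim. \emph{Let $D\subseteq B_{E^*}$ be weak$^*$
closed and let $\eta>0$. Every infinite subset of $\N$ has an
infinite subset $L$ with this property: if $l\in L$, if
$F\subseteq L\cap(l,\infty)$ is finite and if $D\cap K_F\neq\emptyset$,
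then some $y\in D\cap K_F$ has $|y(e_l)|\leq\eta$.}

Call an infinite set $\{l_0<l_1<\cdots\}$ \emph{good} if, for every
$r\geq0$, the set $D\cap K_{\{l_1,\dots,l_r\}}$ is empty or contains
some $y$ with $|y(e_{l_0})|\leq\eta$. The good sets form a closed
family. By the Galvin--Prikry theorem \cite{GP}, the given set has an
infinite subset $L=\{l_0<l_1<\cdots\}$ whose infinite subsets are all
good or all bad. In the first case the claim follows.

In the second case fix $p$. For each $i\leq p$ the set
$\{l_i\}\cup\{l_j:j>p\}$ is bad, with some witness $r_i$. Let
$r=\max_ir_i$. Then $D\cap K_{\{l_{p+1},\dots,l_{p+r}\}}$ is not empty,
and each of its points $y$ has $|y(e_{l_i})|>\eta$ for all $i\leq p$.
Letting $p\to\infty$ and taking a weak$^*$ cluster point, we
contradict the fact that $(e_n)$ is weakly null. The claim is proved.

We now choose $m_1<m_2<\cdots$ and infinite sets
$N=N_1\supseteq N_2\supseteq\cdots$. At step $i$ apply the claim
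inside $N_i$, with $\eta=2^{-i}$, successively to the finitely many
sets
\[
D_J=\bigl\{y\in K_{\{m_j:\,j\in J\}}:\ |y(e_{m_j})|\leq2^{-j}
\text{ for all }j<i,\ j\notin J\bigr\},
\]
where $J\subseteq\{1,\dots,i-1\}$. If $L$ is the resulting set, put
$m_i=\min L$ and $N_{i+1}=L\setminus\{m_i\}$. Let $M=\{m_i:i\in\N\}$.

Take a finite $F\subseteq M$ and $y_0\in K_F$. By induction we find
$y_i\in K_F$ such that $|y_i(e_{m_j})|\leq2^{-j}$ whenever $j\leq i$
and $m_j\notin F$. If $m_i\in F$, put $y_i=y_{i-1}$. Otherwise
$y_{i-1}\in D_J\cap K_{F\cap(m_i,\infty)}$ for $J=\{j<i:m_j\in F\}$,
and the choice made at step $i$ provides $y_i$. Any weak$^*$ cluster
point of $(y_i)$ is as required.
\end{proof}

It follows that, along a subsequence, the squares of the values of a
functional are again the values of a functional.

\begin{prop}\label{prop:square}
Every normalized weakly null sequence in a real Banach space $E$ has
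a basic subsequence $(e_n)$ such that, for some $C>0$,
\begin{equation}\label{eq:square}
\sum_n|c_n|\,y(e_n)^2\leq C\,\|y\|^2\,\Bigl\|\sum_nc_ne_n\Bigr\|
\end{equation}
for all $y\in E^*$ and all finitely supported real sequences $(c_n)$.
\end{prop}

\begin{proof}
Start with a basic subsequence. Apply Lemma~\ref{lem:trunc}
repeatedly, with $\delta=2^{-k}$ for $k=1,2,\dots$, and diagonalize.
We get a basic subsequence $(e_n)_{n\geq1}$ such that, for every $k$,
the conclusion of the lemma holds with $\delta=2^{-k}$ and
$M=\{n:n\geq k\}$. Let $C_0$ bound the norms of its coefficient
functionals.

Fix $x=\sum c_ne_n$, $y\in B_{E^*}$ and $k\geq1$. Put
\[
F=\{n\geq k:\ y(e_n)\geq2^{-k},\ c_n>0\}.
\]
There is $y'\in B_{E^*}$ with $y'(e_n)\geq2^{-k}$ on $F$ and
$\sum_{n\geq k,\,n\notin F}|y'(e_n)|\leq1$. Then
\[
\|x\|\geq y'(x)\geq2^{-k}\sum_{n\in F}c_n-kC_0\|x\|.
\]
Use this for the four pairs $(\pm x,\pm y)$, and add the at most
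$k-1$ terms with $n<k$. This gives
\[
\sum_{n:\,|y(e_n)|\geq2^{-k}}|c_n|\leq5\cdot2^k(1+kC_0)\,\|x\|.
\]
If $2^{-k}\leq|y(e_n)|\leq2^{1-k}$, then $y(e_n)^2\leq4^{1-k}$. Hence
\[
\sum_n|c_n|\,y(e_n)^2\leq20\sum_{k\geq1}2^{-k}(1+kC_0)\,\|x\|
=20(1+2C_0)\|x\|.
\]
The general case follows by homogeneity in $y$.
\end{proof}

The next theorem completes the proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:suf}
Let $Z$ be a complex Banach space which contains a complexification.
Then there are a normalized basic sequence $(e_n)_{n\geq0}$ and an
equivalent norm on $Z$ for which $e_0$ and all the vectors $e_0+e_n$
$(n\geq1)$ are spears. In particular, the set of spears of the new
norm is not compact.
\end{theorem}

\begin{proof}
Let $E\oplus iE\subseteq Z$, with $E$ infinite-dimensional. By
Rosenthal's theorem, $E$ contains a normalized sequence which is
either weakly null or equivalent to the basis of real $\ell_1$. In the
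second case \eqref{eq:square} is obvious, and in the first we use
Proposition~\ref{prop:square}. So there is a normalized basic sequence
$(e_n)_{n\geq0}$ in $E$ which satisfies \eqref{eq:square}. Since the
sum $E\oplus iE$ is topologically direct, $(e_n)$ is also basic over
$\C$, and for some $C_1>0$ we have
\begin{equation}\label{eq:squareC}
\sum_n|\lambda_n|\,y(e_n)^2\leq C_1\|y\|^2
\Bigl\|\sum_n\lambda_ne_n\Bigr\|
\end{equation}
for all $y\in E^*$ and all finitely supported complex $(\lambda_n)$.

Let $W$ be the closed complex span of $(e_n)_{n\geq1}$, and let
$V=\C e_0\oplus W$. For $y\in B_{E^*}$ let $y_\C$ be the
complex-linear extension of $y$ to $E\oplus iE$. Define a linear
functional on the span of $(e_n)_{n\geq0}$ by
\[
\psi_y(e_0)=1,\qquad\psi_y(e_n)=\exp\bigl(iy(e_n)\bigr)-1\quad(n\geq1).
\]
Since $|\exp(is)-1-is|\leq s^2/2$ for real $s$, inequality
\eqref{eq:squareC} gives
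\begin{equation}\label{eq:linear}
|\psi_y(w)-iy_\C(w)|\leq\tfrac12C_1\|y\|^2\|w\|
\end{equation}
on the span of $(e_n)_{n\geq1}$. So $\psi_y$ extends continuously to
$V$, inequality \eqref{eq:linear} holds on $W$, and
$\|\psi_y\|\leq M$ for some $M$ independent of $y\in B_{E^*}$. Let
$b_y\in Z^*$ be a Hahn--Banach extension of $\psi_y$. Note that
$b_0(e_0)=1$ and that $b_0$ vanishes on $W$. Put
\[
B=\{b_y:y\in B_{E^*}\}\cup\{b_0+\chi:\chi\in V^\perp,\ \|\chi\|\leq1\},
\qquad p(z)=\sup_{b\in B}|b(z)|.
\]
Every $b\in B$ satisfies $b(e_0)=1$ and $|b(e_0+e_n)|=1$ for all
$n\geq1$. By Lemma~\ref{lem:spear}(a), it only remains to show that
$p$ is an equivalent norm. Clearly $p\leq(M+1)\|\cdot\|$.

Let $t=\min\{1,1/(2C_1)\}$. Take $w=u+iv\in W$, with $u,v\in E$.
Choose $y\in E^*$ of norm $t$ such that
\[
|y_\C(w)|\geq t\max\{\|u\|,\|v\|\}\geq\tfrac t2\|w\|.
\]
Then \eqref{eq:linear} shows that $p(w)\geq|b_y(w)|\geq\frac t4\|w\|$.

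Next, if $x=\lambda e_0+w\in V$, then $|\lambda|=|b_0(x)|\leq p(x)$.
As $p(e_0)=1$, we get $p(w)\leq2p(x)$. So $\|x\|\leq C_2\,p(x)$ on
$V$, with $C_2=1+8/t$.

Finally, let $z\in Z$. Using $b_0$ and the functionals $b_0+\chi$, we
get $\dist(z,V)\leq2p(z)$. For every $x\in V$,
\[
\|z\|\leq\|z-x\|+C_2\,p(x)\leq
\bigl(1+C_2(M+1)\bigr)\|z-x\|+C_2\,p(z).
\]
Taking the infimum over $x\in V$ finishes the proof.
\end{proof}

\section{An application to the alternative Daugavet property}
\label{sec:appl}

Spears arise from the ADP through the following standard observation
(compare \cite[Lemma~1]{LMP} and \cite[Chapter~5]{KMMP}).

\begin{lemma}\label{lem:exposed}
If $G:X\longrightarrow Y$ has the ADP and $x_0$ is a strongly exposed
point of $B_X$, then $Gx_0\in\Spear(Y)$.
\end{lemma}

\begin{proof}
Let $x^*\in S_{X^*}$ strongly expose $x_0$, and fix $y\in S_Y$. By the
ADP there are $\theta\in\T$ and $x_n\in B_X$ with
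$\|Gx_n+\theta x^*(x_n)y\|\to2$. Multiplying the $x_n$ by scalars of
modulus one, we may assume that $x^*(x_n)\to1$. Then $x_n\to x_0$, so
$\|Gx_0+\theta y\|=2$. Hence $\|Gx_0\|=1$ and, by convexity,
$\|Gx_0+s\theta y\|=1+s$ for all $s\geq0$.
\end{proof}

For reflexive domains, we can now give the exact complex counterpart
of \cite[Theorem~6.1]{KMMP}.

\begin{theorem}\label{th:operators}
For a complex reflexive Banach space $X$, the following are
equivalent:
\begin{enumerate}
\item[(i)] With some equivalent norm, $X$ is the domain of a
non-compact operator with the ADP.
\item[(ii)] With some equivalent norm, $X$ is the domain of a
non-compact spear operator.
\item[(iii)] $X^*$ contains a complexification.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii). Let $G:X\longrightarrow Y$ be as in (i). The
strongly exposed points of $B_X$ form a norming set for $X^*$. By
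Lemmas~\ref{lem:exposed} and~\ref{lem:spear},
\[
G^*\bigl(\ext(B_{Y^*})\bigr)\subseteq\Spear(X^*).
\]
Suppose that $\Spear(X^*)$ is compact. Then its closed convex hull is
norm compact, hence weak$^*$ closed, and it contains $G^*(B_{Y^*})$ by
the Krein--Milman theorem. This makes $G$ compact. So $\Spear(X^*)$ is
not compact, and Theorem~\ref{th:main} applies.

(iii)$\Rightarrow$(ii). By Theorem~\ref{th:suf}, $X^*$ has an
equivalent norm with a separated sequence $(b_n)$ of spears. As $X$ is
reflexive, this is a dual norm. Define $G:X\longrightarrow\ell_\infty$
by $Gx=(b_n(x))$. The operator $G$ has norm one, and it is not compact
because $G^*(B_{\ell_\infty^*})$ contains all the $b_n$. Every
$T\in L(X,\ell_\infty)$ has the form $Tx=(t_n(x))$, with
$\|T\|=\sup_n\|t_n\|$. Therefore
\[
\max_{\theta\in\T}\|G+\theta T\|
=\sup_n\max_{\theta\in\T}\|b_n+\theta t_n\|=1+\|T\|.\qedhere
\]
\end{proof}

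Since $\ell_2$ is a complexification, Theorems~\ref{th:main}
and~\ref{th:operators} show in particular that the first two questions
recalled in the introduction have negative answers. In the other
direction, they give a restriction on spaces with numerical index~$1$.

\begin{corollary}\label{cor:reflexive}
Let $X$ be an infinite-dimensional complex reflexive space with the
ADP. Then both $X$ and $X^*$ contain a complexification.
\end{corollary}

\begin{proof}
The space $X^*$ also has the ADP, since every rank-one operator on it
is an adjoint. Apply Theorem~\ref{th:operators} to $\Id_X$ and to
$\Id_{X^*}$.
\end{proof}

Reflexivity can be replaced by separability of the bidual.

\begin{theorem}\label{th:bidual}
Let $X$ be an infinite-dimensional complex Banach space with the ADP.
If $X^{**}$ is separable, then it contains a complexification. If, in
addition, $X$ is quasi-reflexive, then $X$ itself contains one.
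\end{theorem}

\begin{proof}
Both $X$ and $X^*$ have the Radon--Nikod\'ym property. So $B_X$ is the
closed convex hull of the set $A$ of its strongly exposed points, and
$B_{X^*}$ is the norm closed convex hull of its extreme points (see
\cite{Bo}). Let $L$ be the weak$^*$ closure of $A$ in $X^{**}$. By
Milman's theorem, $\ext(B_{X^{**}})\subseteq L$. By
Lemmas~\ref{lem:exposed} and~\ref{lem:spear}(b), $|x^{**}(b)|=1$ for
all $x^{**}\in L$ and $b\in\ext(B_{X^*})$. The latter set is norming
for $X^{**}$, so $L\subseteq\Spear(X^{**})$.

Suppose that $X^{**}$ contains no complexification. By
Theorem~\ref{th:nec}(a), the separable metric space $\Spear(X^{**})$
is locally compact. Hence it is the union of an increasing sequence of
norm compact sets $L_n$. Choose $z_n\in S_{X^*}$ which annihilates a
finite $2^{-n}$-net of $L_n$. Then $\sum_n|x^{**}(z_n)|<\infty$ for
every $x^{**}\in\ext(B_{X^{**}})$, while $\sum z_n$ diverges.
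Theorem~\ref{th:FE}, applied to $X^*$ as a real space, shows that
$X^*$ contains $c_0$. This contradicts the separability of $X^{**}$.

Finally, let $X$ have finite codimension in $X^{**}$, and let
$E\oplus iE\subseteq X^{**}$ with $E$ infinite-dimensional. Then
$E_0=E\cap X$ is infinite-dimensional and
$E_0\oplus iE_0\subseteq X$.
\end{proof}

There are spaces on each side of the dividing line, even among the
hereditarily indecomposable ones.

\begin{example}
A complex space which is hereditarily indecomposable \emph{as a real
space} contains no complexification, since $E\oplus iE$ is a direct
sum of real subspaces. Ferenczi's space $X(\C)$ \cite{Fe}, with its
complex structure, is of this kind. It is reflexive for the same
reasons as the Gowers--Maurey space \cite{GM} on which it is modelled.
So the set of spears of $X(\C)$ is compact for every equivalent norm,
and neither $X(\C)$ nor its dual can be renormed to have the ADP.
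\end{example}

\begin{example}
The complexification of the real Gowers--Maurey space is hereditarily
indecomposable as a complex space \cite{Fe}. By Theorem~\ref{th:suf},
it has an equivalent norm with a non-compact set of spears. Thus a
non-compact set of spears does not even produce an unconditional
basic sequence.
\end{example}

\section{Open questions}\label{sec:open}

\begin{question}
Is every complex reflexive space with numerical index~$1$
finite-dimensional?
\end{question}

By Theorem~\ref{th:operators}, a positive answer cannot come from an
argument which applies to all non-compact spear operators.

\begin{question}
Can weak sequential completeness be omitted in
Theorem~\ref{th:main}?
\end{question}

In view of Theorem~\ref{th:nec}(b), the only case left is that of a
weakly Cauchy sequence of spears without a weak limit.

\begin{question}
Does the dual of every infinite-dimensional complex Banach space with
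the ADP contain a complexification?
\end{question}

\end{document}
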